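\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{TThomson}{Theorem I (1991)}
\newtheorem*{TARS}{Theorem II (2009)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{\mathcal{C}}
\newcommand{\abpe}{\operatorname{abpe}}
\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Point Evaluations and Limits for Harmonic Polynomials]{On Point Evaluations and Nontangential Limits for Harmonic Polynomials}
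\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thomson's structure theorem and the Aleman--Richter--Sundberg theorem on nontangential limits describe the closure of the analytic polynomials in $L^t(\mu)$, with no regularity assumption on $\mu$. We ask whether they survive for harmonic polynomials, and we find a critical exponent. For measures with $\mu(B(z,r))\le Cr^s$ (off the unit circle, in the second theorem), both hold when $t<s$ and both fail when $t>s$. Thus for measures of bounded density they hold for $t<2$ and fail for $t>2$, and for general measures they fail for every $t$. The case $t=s$ is left open.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

In what follows $\D$ is the open unit disk, $\T$ is its boundary, $A$ is area measure, $m$ is normalized arc length on $\T$, and $B(z,r)$ is the open disk with center $z$ and radius $r$. The letter $\mu$ stands for a finite, positive Borel measure with compact support in $\C$, and $1\le t<\infty$, with conjugate exponent $t'$. We write $P^t(\mu)$ for the closure in $L^t(\mu)$ of the analytic polynomials and $h^t(\mu)$ for the closure of the harmonic polynomials $p+\overline q$. Either space is called \textit{irreducible} if it contains no nontrivial characteristic function.

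A point is an \textit{analytic bounded point evaluation} for one of these spaces if, on some neighborhood of it, $|u|\le C\|u\|_{L^t(\mu)}$ for all polynomials $u$ of the corresponding kind. These points form open sets $\abpe(P^t(\mu))$ and $\abpe(h^t(\mu))$. On them each member $f$ of the space determines an analytic, respectively harmonic, function $\hat f$, which agrees there with $f$ a.e.\ $\mu$. The Cauchy transform of a measure $\nu$ is $\CT(\nu)(z)=\int (w-z)^{-1}\,d\nu(w)$, so that $\overline\partial\,\CT(\nu)=-\pi\nu$. For $0<s\le2$ we put
\[
[\mu]_s=\sup\{r^{-s}\mu(B(z,r)): z\in\C,\ r>0\}.
\]
Thus $[\mu]_2<\infty$ says that $\mu$ has a bounded density.

Two theorems govern the spaces $P^t(\mu)$. The first is due to J.~Thomson \cite[Theorem 5.8]{T}.

\begin{TThomson}
The support of $\mu$ has a countable Borel partition $\{\Delta_i\}_{i\ge0}$ such that, with $\mu_i=\mu|_{\Delta_i}$,
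\[
P^t(\mu)=L^t(\mu_0)\oplus\bigoplus_{i\ge1}P^t(\mu_i).
\]
For $i\ge1$, the space $P^t(\mu_i)$ is irreducible, and $U_i=\abpe(P^t(\mu_i))$ is a simply connected region whose closure contains $\Delta_i$. The map $f\mapsto\hat f$ is an isometric algebra isomorphism, and a weak-star homeomorphism, of $P^t(\mu_i)\cap L^\infty(\mu_i)$ onto $H^\infty(U_i)$.
\end{TThomson}

In particular, either the polynomials are dense or they have analytic bounded point evaluations. The second theorem is due to A.~Aleman, S.~Richter and C.~Sundberg \cite{ARS}.

\begin{TARS}
Let $\spt(\mu)\subseteq\overline\D$, let $P^t(\mu)$ be irreducible and let $\abpe(P^t(\mu))=\D$. If $f\in P^t(\mu)$, then $\hat f$ has nontangential limit $f(\zeta)$ at $\mu$-almost every $\zeta\in\T$.
\end{TARS}

J.~Brennan \cite{Br} gave another proof that point evaluations exist, and M.~Putinar \cite{P} has recently carried this over to Stein curves. J.~Akeroyd, J.~Conway and L.~Yang \cite{ACY} derived Theorem~II from a Plemelj formula for arbitrary measures. All of these arguments start from the identity $p\,\CT(\nu)=\CT(p\nu)$ for an annihilating measure $\nu$, and so they depend on multiplication and division of analytic functions. The existence of point evaluations and of boundary limits makes sense without any algebraic structure. This suggests the following test of what the two theorems really rest on.

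\begin{question}
Do Theorems I and II hold for $h^t(\mu)$? In particular, if the harmonic polynomials are not dense in $L^t(\mu)$, must they have analytic bounded point evaluations?
\end{question}

Mean approximation by harmonic functions has a long history. It has mostly concerned area measure, either on special sets (see \cite{BF}) or with approximants that need only be harmonic near a given compact set \cite{H, FP, Ba}. We know of no earlier work on Question~1.1.

The answer depends on how $t$ compares with the dimension of $\mu$. Suppose that $[\mu]_s<\infty$ with $t<s$. In Section~2 we show that $h^t(\mu)$ has the same point evaluations and the same decomposition as $P^t(\mu)$. In particular, the harmonic polynomials are dense exactly when the analytic ones are. In Section~3 we prove Theorem~II for $h^t(\mu)$, assuming this growth condition only inside $\D$. In Section~4 we show that both conclusions can fail whenever $t>s$. We have not been able to decide the borderline case $t=s$.

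\section{\textbf{Point Evaluations Below the Critical Exponent}}

In this section $1\le t<s\le2$ and $[\mu]_s<\infty$. Our goal is the following.

\begin{theorem}\label{structure}
Let $\mu_i$ and $U_i$ be as in Theorem I.
\begin{itemize}
\item[(a)] $\abpe(h^t(\mu))=\abpe(P^t(\mu))$, and this set is the same for all $t$ in $[1,s)$.
\item[(b)] $h^t(\mu)=L^t(\mu_0)\oplus\bigoplus_{i\ge1}h^t(\mu_i)$. For $i\ge1$, the space $h^t(\mu_i)$ is irreducible, $\abpe(h^t(\mu_i))=U_i$, and $\mu_i$ is carried by $U_i$. Thus $h^t(\mu_i)$ is a space of harmonic functions on $U_i$.
\item[(c)] The conditions $h^t(\mu)\ne L^t(\mu)$, $P^t(\mu)\neq L^t(\mu)$ and $\abpe(h^t(\mu))\ne\emptyset$ are equivalent.
\end{itemize}
\end{theorem}

The norm of a harmonic polynomial gives no control of its conjugate. We therefore work with its gradient, and we pay for the derivative with a high power of a Cauchy transform. We need two lemmas.

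\begin{lemma}\label{cauchy}
Let $g\in L^{t'}(\mu)$. There are $\alpha,\kappa\in(0,1)$ such that $\CT(g\mu)$ is H\"older continuous with exponent $\alpha$, and
\[
\int_E\frac{|g(w)|}{|w-z|}\,d\mu(w)\le C\mu(E)^{\kappa}
\]
for all $z\in\C$ and all Borel sets $E$.
\end{lemma}

\begin{proof}
Choose $\alpha$ so that $t_1=(1+\alpha)t<s$. Then $\int|w-z|^{-t_1}d\mu(w)$ is bounded in $z$. H\"older's inequality gives the second assertion, with $\kappa=1/t-1/t_1$. It also gives the first, because
\[
\Big|\frac1{w-z}-\frac1{w-z'}\Big|\le 2|z-z'|^\alpha\big(|w-z|^{-1-\alpha}+|w-z'|^{-1-\alpha}\big).\qedhere
\]
\end{proof}

The next lemma is an elementary instance of the principle that harmonic functions cannot be very small on sets of dimension greater than one; compare \cite{LM}. Put $b=(s-1)/2$.

\begin{lemma}\label{rare}
Let $0<\rho\le1\le M$, and let $u$ be a real harmonic polynomial with $\int|u|\,d\mu\le1$. Suppose that at each point $z$ of a Borel set $E$,
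\[
|\nabla u(z)|\ge M\qquad\text{and}\qquad\sup_{B(z,\rho)}|\nabla u|\le M/\rho .
\]
Then $\mu(E)\le C\rho^{-4}M^{-b}$, where $C$ depends only on $\mu$.
\end{lemma}

\begin{proof}
Let $z\in E$ and $B=B(z,\rho^2/4)$. Cauchy's estimate for $u_x-iu_y$ gives $|\nabla u-\nabla u(z)|\le M/2$ on $B$. After a rotation, $u_y\ge M/2$ and $|u_x|\le M/2$ on $B$.

Put $d=M^{-1/2}$. If two points of $B\cap\{|u|\le M^{1/2}\}$ have abscissas within $d$ of each other, then their ordinates are within $5d$. So this set is covered by $2/d$ disks of radius $6d$, and its measure is at most $Cd^{s-1}=CM^{-b}$. The set $E\cap\spt(\mu)$ is covered by $C\rho^{-4}$ disks of the form $B$. Finally, $\mu(\{|u|>M^{1/2}\})\le M^{-1/2}\le M^{-b}$.
\end{proof}

If $\phi$ is continuous, $\overline\partial\phi$ is a measure and $Q$ is smooth, then mollifying $\phi$ shows that
\begin{equation}\label{product}
\overline\partial(Q\phi^N)=NQ\phi^{N-1}\,\overline\partial\phi+\phi^N\,\overline\partial Q .
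\end{equation}

\begin{proposition}\label{gradient}
Let $g\in L^{t'}(\mu)$ annihilate the analytic polynomials, and let $\phi=\CT(g\mu)$. There are constants $N$ and $C$ such that, for every real harmonic polynomial $u$,
\[
|\nabla u|\,|\phi|^N\le C\int|u|\,d\mu\quad\text{on }\C .
\]
\end{proposition}

\begin{proof}
We may assume that $|\phi|\le1$ and $\int|u|\,d\mu\le1$. Put $Q=u_x-iu_y$. Since $\phi$ vanishes near infinity, $S=\max|Q\phi^N|$ is finite. By \eqref{product} and Liouville's theorem,
\[
Q\phi^N=N\,\CT(Q\phi^{N-1}g\mu).
\]
By Lemma~\ref{cauchy} there is $\delta\in(0,1)$, depending on $N$ but not on $u$, such that the set $\{|Q\phi^{N-1}|\le\delta S\}$ contributes at most $S/2$ to the right side. The rest of the plane is the union of the sets
\[
E_j=\{|Q\phi^{N-1}|>\delta S,\ \ 2^{-j-1}<|\phi|\le2^{-j}\},\qquad j\ge0 .
\]
On $E_j$ we have $|Q\phi^{N-1}|\le2^{j+1}S$. Hence
\begin{equation}\label{absorb}
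S\le \frac S2+C_NS\sum_{j\ge0}2^j\mu(E_j)^\kappa .
\end{equation}

We may assume that $S\ge1/\delta$. Let $\epsilon=2^{-j}$, $M=\delta S\epsilon^{1-N}$ and $z\in E_j$. Then $|Q(z)|\ge M$. On $B(z,c\epsilon^{1/\alpha})$ we have $|\phi|\ge\epsilon/4$, and therefore $|Q|\le4^NS\epsilon^{-N}$. So Lemma~\ref{rare} applies with $\rho=c_N\epsilon^{1/\alpha}$, and
\[
\mu(E_j)\le C_NS^{-b}\,\epsilon^{\,b(N-1)-4/\alpha}.
\]
Fix $N$ so that $\kappa\big(b(N-1)-4/\alpha\big)\ge2$. Then \eqref{absorb} gives $S\le CS^{1-b\kappa}$, and so $S\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
(a) Let $x\in\abpe(P^t(\mu))$, and let $k\in L^{t'}(\mu)$ represent evaluation at $x$. Then $g=(z-x)k$ annihilates the analytic polynomials, and $\phi=\CT(g\mu)$ satisfies $\phi(x)=1$. Let $W$ be the component of $\{\phi\ne0\}$ that contains $x$. If $\mu(W)$ were zero, then $\phi$ would be analytic in $W$ and zero on $\partial W$, which is impossible.

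So $W$ contains a finite chain $K$ of closed disks, with $x$ in its interior and $\mu(K)>0$. By Proposition~\ref{gradient}, the oscillation of a harmonic polynomial $u$ on $K$ is at most $C\int|u|\,d\mu$. Also $\min_K|u|\le\mu(K)^{-1}\int|u|\,d\mu$. Thus $x\in\abpe(h^1(\mu))$. The inclusions
\[
\abpe(h^1(\mu))\subseteq\abpe(h^t(\mu))\subseteq\abpe(P^t(\mu))
\]
are obvious, and (a) follows.

(b) The space $h^t(\mu)$ is the closed span of $P^t(\mu)$ and its complex conjugate, so the decomposition follows from Theorem~I. Part (a), applied to $\mu_i$, gives $\abpe(h^t(\mu_i))=U_i$.

It is known that the part of $\mu_i$ off $U_i$ is absolutely continuous with respect to harmonic measure (compare \cite{Q}); we recall the argument. Let $\psi:\D\to U_i$ be a conformal map, and let $\varphi\in P^t(\mu_i)\cap L^\infty(\mu_i)$ satisfy $\hat\varphi=\psi^{-1}$. Let $E\subset\T$ be compact with $m(E)=0$, and let $e$ be a function in the disk algebra that peaks on $E$. By Theorem~I, $e(\varphi)^n\to0$ weak-star, and so $\mu_i(\varphi^{-1}(E))=0$. Likewise $\psi(r\varphi)\to z$ weak-star as $r\to1$. Hence $z=\psi(\varphi)$ a.e.\ $\mu_i$, where radial limits are used when $|\varphi|=1$. This proves the assertion.

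By Makarov's theorem \cite{M}, harmonic measure for $U_i$ is carried by a set of Hausdorff dimension one. Such a set is $\mu$-null, since $s>1$. Therefore $\mu_i$ is carried by $U_i$. The level sets of a nonconstant real harmonic function also have dimension at most one, so $h^t(\mu_i)$ is irreducible.

(c) Since $\mu$ has no atoms, (a) and (b) show that each condition holds exactly when there is a summand with $i\ge1$.
\end{proof}

\section{\textbf{Boundary Values}}

We now allow $\mu$ to have an arbitrary part on $\T$, and we write $\mu_\D$ for its restriction to $\D$.

\begin{theorem}\label{limits}
Let $1\le t<s\le2$, $\spt(\mu)\subseteq\overline\D$ and $[\mu_\D]_s<\infty$. Suppose that $h^t(\mu)$ is irreducible and $\abpe(h^t(\mu))=\D$. Then $\mu|_\T\ll m$. If $f\in h^t(\mu)$, then $\hat f$ has nontangential limit $f(\zeta)$ at $\mu$-almost every $\zeta\in\T$.
\end{theorem}

Let $g\in L^{t'}(\mu)$ be real and annihilate $h^t(\mu)$. For $z\in\overline\D$ put
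\[
\phi(z)=z\int\Big(\frac1{w-z}-\frac{\overline w}{1-\overline wz}\Big)g(w)\,d\mu_\D(w).
\]
This equals $z\,\CT(g\mu_\D)(z)+\overline{\CT(wg\mu_\D)(1/\overline z)}$, so it is H\"older continuous with the exponent $\alpha$ of Lemma~\ref{cauchy}. Also $\phi(0)=0$ and $\overline\partial\phi=-\pi zg\mu_\D$ in $\D$. On $\T$ we have
\[
\phi(\zeta)=-\int\frac{1-|w|^2}{|\zeta-w|^2}\,g(w)\,d\mu_\D(w).
\]
Hence $\phi$ is real on $\T$ and, since $g$ annihilates the harmonic polynomials,
\begin{equation}\label{sweep}
g\mu|_\T=\phi\,m .
\end{equation}
We write $\mathcal P[\,\cdot\,]$ for the Poisson integral.

\begin{proposition}\label{local}
Let $\zeta_0\in\T$ and $\phi(\zeta_0)\ne0$. There are a disk $B$ about $\zeta_0$ and a smooth function $\psi$ on $\T$, with compact support in $\{\phi\ne0\}$ and equal to $1$ on $B\cap\T$, such that
\[
|u(z)-\mathcal P[\psi u](z)|\le C(1-|z|)\,\|u\|_{L^t(\mu)}
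\]
for all $z\in B\cap\D$ and all harmonic polynomials $u$.
\end{proposition}

\begin{proof}
We may assume that $|\phi|\le1$ and that $u=\Re p$ for a polynomial $p$. By \eqref{sweep} we may also assume that $\int|u|\,d\mu_\D+\int|u\phi|\,dm\le1$. Put $Q=izp'$. Then $|Q|=|z||\nabla u|$, and $\Re Q=\partial_\theta u$ on $\T$. We first remove these boundary values.

For $\zeta\in\T$ let $r(\zeta)=c|\phi(\zeta)|^{1/\alpha}$. Take $c$ so small that $|\phi|$ stays within a factor $2$ of $|\phi(\zeta)|$ on $B(\zeta,10r(\zeta))\cap\overline\D$. The usual Whitney construction gives points $\zeta_i\in\T$, with radii $r_i=r(\zeta_i)$, and a partition of unity $\{\psi_i\}$ on $\T\cap\{\phi\neq0\}$ with the following properties: $\spt(\psi_i)\subseteq B(\zeta_i,2r_i)$, $\|\psi_i\|_{C^2}\le Cr_i^{-2}$, and the disks $B(\zeta_i,4r_i)$ have bounded overlap. Let $\chi_i$ be smooth and real, equal to $1$ on $B(\zeta_i,3r_i)$ and supported in $B(\zeta_i,4r_i)$, with $|\nabla\chi_i|\le C/r_i$. Define
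\[
Q_i(z)=iz\frac{d}{dz}\int\frac{\zeta+z}{\zeta-z}\,\psi_i(\zeta)u(\zeta)\,dm(\zeta),\qquad Q_*=Q-\sum_i\chi_iQ_i .
\]
On $\T$ we have $\Re Q_i=\partial_\theta(\psi_iu)$, and so $\Re Q_*=0$ on $\T\cap\{\phi\ne0\}$. Moreover,
\begin{equation}\label{Qi}
|Q_i(z)|\le C|\phi(\zeta_i)|^{-1}\operatorname{dist}(z,\spt(\psi_i))^{-2}.
\end{equation}
It follows that, in $\D$,
\begin{equation}\label{Qstar}
|\overline\partial Q_*|\le C|\phi|^{-1-3/\alpha},\qquad|Q-Q_*|\le C|\phi|^{-1}(1-|z|)^{-2}.
\end{equation}
Since $|Q_i|\le C\|\psi_iu\|_{C^2}$, we also have $|Q_*|\le C_u|\phi|^{-2/\alpha}$, with a constant that depends on $u$.

Let $N\ge3+8/\alpha$ and $F=Q_*\phi^N$. Then $F$ is continuous on $\overline\D$, $\Re F=0$ on $\T$, and $F(0)=0$. Let $K$ be the Cauchy transform of the measure $-\pi^{-1}\overline\partial F$ on $\D$. It is continuous, by \eqref{product}, \eqref{Qstar} and Lemma~\ref{cauchy}. The function $F(z)-K(z)+\overline{K(1/\overline z)}$ is analytic in $\D$ and imaginary on $\T$, so it is constant. Therefore $S=\max|F|\le4\sup|K|$.

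Define $\delta$ and $E_j\subseteq\D$ as in the proof of Proposition~\ref{gradient}, with $Q_*$ in place of $Q$ and with $\delta$ decreased to allow for the factor $4$. We obtain
\begin{equation}\label{absorb2}
S\le C+\frac S2+C_NS\sum_{j\ge0}2^j\mu_\D(E_j)^\kappa .
\end{equation}
Put $\epsilon=2^{-j}$, $M=\frac12\delta S\epsilon^{1-N}$ and $\rho=c_N\epsilon^{2/\alpha}M^{-b/8}$, where $c_N$ is small. We may assume that $S$ exceeds a large constant depending on $N$.

Let $z\in E_j$ with $1-|z|\ge2\rho$. On $B(z,\rho)$ we have $|\phi|\ge\epsilon/4$. So this disk is at distance at least $c\epsilon^{1/\alpha}$ from the origin, and on it
\[
|Q_*|\le4^NS\epsilon^{-N},\qquad|Q-Q_*|\le C_N\epsilon^{-1-4/\alpha}M^{b/4}\le M .
\]
Hence $|\nabla u(z)|\ge M$, and $|\nabla u|\le C_NM\epsilon^{-1-1/\alpha}\le M/\rho$ on $B(z,\rho)$. Lemma~\ref{rare} applies to these points $z$. The remaining points of $E_j$ lie within $2\rho$ of $\T$, in a set of $\mu_\D$-measure at most $C\rho^{s-1}$. Thus
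\[
\mu_\D(E_j)\le C\rho^{-4}M^{-b}+C\rho^{s-1}\le C_N\epsilon^{-8/\alpha}M^{-b^2/4}.
\]
For large $N$, \eqref{absorb2} now gives $S\le C+CS^{1-\kappa b^2/4}$. So $S\le C$.

Let $B$ be a small disk about $\zeta_0$, let $I$ be the finite set of indices $i$ for which $\spt(\chi_i)$ meets $2B$, and let $\psi=\sum_I\psi_i$. On $2B\cap\D$ the function
\[
Q-\sum_IQ_i=Q_*-\sum_I(1-\chi_i)Q_i
\]
is bounded by a constant independent of $u$, by \eqref{Qi} and the bound for $S$. So the same is true of the gradient of $u-\mathcal P[\psi u]$. This function vanishes on $2B\cap\T$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Let $u_n$ be harmonic polynomials that converge to $f$ in $L^t(\mu)$, and let $g$, $\zeta_0$, $B$ and $\psi$ be as above. By \eqref{sweep}, $\psi u_n\to\psi f$ in $L^1(m)$. Hence $|\hat f-\mathcal P[\psi f]|\le C(1-|z|)$ on $B\cap\D$. By Fatou's theorem, $\hat f$ has nontangential limit $f$ at $m$-almost every point of $\T\cap\{\phi\neq0\}$. By \eqref{sweep} again, $\mu\ll m$ on $\T\cap\{g\ne0\}$, and the limit is attained $\mu$-almost everywhere on that set.

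The annihilator of $h^t(\mu)$ is spanned by its real elements. Choose a sequence $g_n$ of these for which $G=\bigcup_n\{g_n\ne0\}$ has the largest possible measure. Every annihilator vanishes off $G$, so the characteristic function of the complement of $G$ is in $h^t(\mu)$. By irreducibility, either $G$ carries $\mu$ or $\mu(G)=0$. In the second case $h^t(\mu)=L^t(\mu)$ is irreducible, so $\mu$ is a point mass; this contradicts $\abpe(h^t(\mu))=\D$. Hence $G$ carries $\mu$.
\end{proof}

\section{\textbf{Failure Above the Critical Exponent}}

In this section $0<s\le2$, $1\le t<\infty$ and $\theta=s/t<1$.

\begin{theorem}\label{failure}
\textup{(a)} There is an absolutely continuous measure $\mu$ on $\D$, with $[\mu]_s<\infty$, such that $h^t(\mu)\ne L^t(\mu)$ and yet $\abpe(h^t(\mu))=\emptyset$.

\textup{(b)} There is a measure $\mu$ on $\overline\D$, with $[\mu_\D]_s<\infty$ and $\mu(\T)>0$, such that $h^t(\mu)$ is irreducible and $\abpe(h^t(\mu))=\D$, and yet for some $f\in h^t(\mu)$ the function $\hat f$ is nontangentially unbounded at every point of $\T$.
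\end{theorem}

An annihilating measure is the Laplacian of a compactly supported function $V$. We open a thin channel in which $V$ is harmonic, so that no mass is needed there, and we let a harmonic polynomial $u$ be large in the channel. The difficulty is to close the channel again.

We do this with several rows of tiny disks. Each row makes $V$ decay faster. We must make $u$ vanish to some order at the centers of the disks, and this makes $u$ grow faster. When $\theta<1$, the required order can be lowered by one from each row to the next. The last disks are centered on nodal lines of $u$, where the vanishing costs nothing. This last step has no analytic counterpart. The rows come from classical balayage onto a line, followed by the trapezoidal rule. Annihilating sums of point masses go back to J.~Wolff \cite{W}.

\begin{notation}
Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For a function $\beta$ and a positive measure $\sigma$, let $\|\beta\|_\sigma$ be the least constant $C$ such that $\int|f\beta|\,dA\le C\|f\|_{L^t(\sigma)}$ for all Borel functions $f$. Clearly $\|\beta_1+\beta_2\|_{\sigma_1+\sigma_2}\le\|\beta_1\|_{\sigma_1}+\|\beta_2\|_{\sigma_2}$. If $|\beta|\le M1_E$ and $\sigma=\tau A|_E$ for a constant $\tau>0$, then
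\begin{equation}\label{cost}
\|\beta\|_\sigma\le M\tau^{-1/t}A(E)^{1/t'} .
\end{equation}
\end{notation}

We first close the channel in a half-plane, with coordinate $\Psi=\xi+i\eta$.

\begin{lemma}\label{rows}
Let $0<\epsilon<1/4$, let $\gamma\in C_c^\infty((\epsilon,1/4))$ and let
\[
H=\Re\int\gamma(\omega)e^{-\omega\xi+i\omega\eta}\,d\omega .
\]
For each large $R$ there are a real $C^\infty$ function $Z$ on $\{\xi>0\}$, a number $T$, a sum $q(\Psi)=e^\Psi+\sum_{k\ge2}d_ke^{k\Psi}$ of degree independent of $R$, and a measure $\sigma$ with bounded density on $\{\xi>0,\ |\Psi|\le4T\}$, such that the following hold as $R\to\infty$.
\begin{itemize}
\item[(a)] $T\to\infty$, each $d_k\to0$, and $Z\to0$ in the Schwartz seminorms of every strip $0<\xi\le\xi_0$.
\item[(b)] $T^4[\sigma]_s\to0$ and $\int|\Im q|^t\,d\sigma\to0$.
\item[(c)] The function $Y=\chi(|\Psi|/T)(H+Z)$ satisfies $\|\Delta Y\|_\sigma\to0$.
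\end{itemize}
\end{lemma}

\begin{proof}
All constants in this proof are independent of $R$.

\textit{Step 1: the parameters and the function $q$.} Fix an integer $J\ge1/\epsilon$, and put $m_j=J+1-j$ and $\lambda_0=\epsilon$. We choose positive integers $\lambda_1,\dots,\lambda_{J-1}$ in turn, so that the numbers $\kappa_j=j+\sum_{i=1}^{j-1}(j-i)m_i\lambda_i$ satisfy
\[
\kappa_j/\lambda_{j-1}<1+m_j/\theta\qquad(1\le j\le J).
\]
For $j=1$ this holds by the choice of $J$. For $j\ge2$, the left side tends to $m_{j-1}=1+m_j$ as $\lambda_{j-1}\to\infty$. Since $\theta<1$, the choice is possible. Now pick $L_j$ with
\begin{equation}\label{Lj}
\kappa_j<(m_j+\theta)L_j\qquad\text{and}\qquad\theta L_j<\lambda_{j-1},
\end{equation}
and put $\rho_j=e^{-L_jR}$. Let
\[
q(\Psi)=e^\Psi\prod_{j=1}^{J-1}\big(1-e^{\lambda_j(\Psi-jR)}\big)^{m_j}.
\]
Then $d_k=O(e^{-R})$, and there is a constant $\kappa_*$ such that $|q|\le Ce^{\kappa_*R}$ for $\xi\le(J+1)R+1$. Fix an integer $n_0\ge\kappa_*+1$, and put
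\[
X_j=jR+\frac{2\pi i}{\lambda_j}\Z\quad(j<J),\qquad X_J=JR+\{0,1,\dots,2n_0\}+2\pi i\Z .
\]
Within distance $\rho_j$ of $X_j$,
\begin{equation}\label{qsmall}
|\Im q|\le Ce^{\kappa_jR}\rho_j^{m_j}.
\end{equation}
For $j<J$ this holds because $q$ has zeros of order $m_j$ on $X_j$. For $j=J$ it holds because $m_J=1$ and $q$ is real on the lines $\eta\in2\pi\Z$.

\textit{Step 2: a single frequency.} Fix $\omega\in[\epsilon,1/4]$ and put $\omega_k=|\omega+k|$ for $k\in\Z$. These numbers are distinct and at least $\epsilon$, and $\omega_k+\omega_l\ge|k-l|$. For real $x$ and a positive integer $\lambda$ let
\[
G_{x,\lambda,k}=\sum_{l\equiv k\ (\mathrm{mod}\ \lambda)}\frac{\omega_k}{\omega_l}\,e^{-\omega_l|\xi-x|+i(\omega+l)\eta}.
\]
On each vertical line its $L^2$ norm over a period is at most $C\omega_k$. By Poisson summation, $\Delta G_{x,\lambda,k}$ is a sum of point masses of modulus $4\pi\omega_k/\lambda$, located at the points of $x+(2\pi i/\lambda)\Z$.

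Start with $v_0=e^{-\omega\xi+i\omega\eta}$. Suppose that $v_{j-1}$ has been defined and that
\[
v_{j-1}=\sum_kc_ke^{-\omega_k\xi+i(\omega+k)\eta}\qquad\text{for }\xi>(j-1)R.
\]
Put $N_{j-1}(\xi)=\sum_k|c_k|e^{-\omega_k\xi}$; this is a decreasing function. For $j<J$ define
\[
v_j=v_{j-1}-\sum_kc_ke^{-\omega_kjR}\,G_{jR,\lambda_j,k}.
\]
For $\xi>jR$ the terms with $l=k$ cancel $v_{j-1}$. In the other terms, $\omega_k+\omega_l\ge|k-l|$, which is a positive multiple of $\lambda_j$. So for $1\le d\le R-1$,
\begin{align*}
N_j(jR+d)&\le\sum_k|c_k|e^{-\omega_k(jR-d)}\sum_{l\equiv k,\ l\ne k}\frac{\omega_k}{\omega_l}e^{-(\omega_k+\omega_l)d}\\
&\le Ce^{-\lambda_jd}N_{j-1}(jR-d).
\end{align*}
Taking $d=1$ shows inductively that $N_j(jR+1)\le C$. Taking $d=R-1$ then gives $N_j((j+1)R-1)\le Ce^{-\lambda_jR}$, which is also true for $j=0$. Consequently, for $1\le j\le J$, the coefficients of $v_{j-1}$ satisfy
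\begin{equation}\label{charges}
\sum_k\omega_k|c_k|e^{-\omega_kjR}\le N_{j-1}(jR-1)\le Ce^{-\lambda_{j-1}R}.
\end{equation}

For $j=J$ define $v_J=v_{J-1}-\sum_{n=0}^{2n_0}\alpha_nG_{JR+n,1,0}$, where
\[
\sum_{n=0}^{2n_0}\alpha_ne^{n\omega_k}=\frac{\omega_k}{\omega}\,c_ke^{-\omega_kJR}\qquad(|k|\le n_0).
\]
This Vandermonde system is invertible, uniformly in $\omega$. So \eqref{charges} gives $|\alpha_n|\le Ce^{-\lambda_{J-1}R}$. For $\xi>JR+2n_0$, only the terms with $|k|>n_0$ remain in $v_J$, and these have $\omega_k>n_0$. Hence
\begin{equation}\label{tail}
|v_J|+|\nabla v_J|\le Ce^{-n_0R}\qquad\text{for }\xi\ge(J+1)R .
\end{equation}

\textit{Step 3: superposition.} Let $Z_j=\Re\int\gamma(\omega)(v_{j-1}-v_j)\,d\omega$. By \eqref{charges}, $\Delta Z_j$ is a sum of point masses on $X_j$, each of size $O(e^{-\lambda_{j-1}R})$. Let $Z_j^*$ be the convolution of $Z_j$ with a standard radial mollifier supported in $B(0,\rho_j)$. Then $Z_j^*=Z_j$ at distance at least $\rho_j$ from $X_j$. Put
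\[
H^*=H-\sum_{j=1}^JZ_j^*,\qquad Z=\chi\big(\xi-(J+1)R+1\big)H^*-H .
\]

We need decay in $\eta$. The functions $e^{-i\omega\eta}v_j$ are periodic in $\eta$ and analytic in $\omega$, if each $\omega_k=\pm(\omega+k)$ is continued analytically. For $0\le\xi\le(J+1)R+2$, the estimates of Step~2 hold for these functions when $\omega$ is complex and within $1/R$ of $[\epsilon,1/4]$, since each exponential changes by a bounded factor. By Cauchy's estimates and $n$ integrations by parts in $\omega$, every such bound passes to the integral against $\gamma$ with an extra factor $C_nR^n(1+|\eta|)^{-n}$.

This has two consequences. First, on a fixed strip $0<\xi\le\xi_0$, \eqref{charges} shows that $v_{j-1}-v_j$ and all its derivatives are $O(e^{-\epsilon R})$. So (a) holds for $Z$. Second, the $L^2$ bound for the functions $G_{x,\lambda,k}$ and \eqref{charges} give, for $0<\xi\le(J+1)R+1$ and every $n$,
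\begin{equation}\label{lateral}
|H^*|+|\nabla H^*|\le C_nR^n(1+|\eta|)^{-n}\sum_j\rho_j^{-3}.
\end{equation}

\textit{Step 4: the measure.} Let $T=e^{\delta R}$, with $\delta>0$ small. Let $D_j$ be the union of the disks of radius $\rho_j$ about those points of $X_j$ that have modulus at most $3T$. There are at most $CT$ such disks. Let $D_*=\{0<\xi\le(J+1)R+1,\ |\Psi|\le2T\}$. Then $\Delta Y=\sum_j\beta_j+\beta_*$, where
\[
|\beta_j|\le Ce^{-\lambda_{j-1}R}\rho_j^{-2}\,1_{D_j},\qquad|\beta_*|\le Ce^{-n_0R}\,1_{D_*}.
\]
Here $\beta_*$ collects the terms in which a cutoff is differentiated. Its bound follows from \eqref{tail}, and from \eqref{lateral} with $n$ large. Define
\[
\sigma=T^{-7}\Big(\sum_j\rho_j^{s-2}A|_{D_j}+e^{-t\kappa_*R}A|_{D_*}\Big).
\]
Then $[\sigma]_s\le CT^{-5}$. By \eqref{qsmall} and \eqref{cost},
\begin{align*}
\|\Im q\|_{L^t(\sigma)}&\le C\sum_je^{\kappa_jR}\rho_j^{m_j+\theta}+CT^{-5/t},\\
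\|\Delta Y\|_\sigma&\le CT^7\Big(\sum_je^{-\lambda_{j-1}R}\rho_j^{-\theta}+e^{-(n_0-\kappa_*)R}\Big).
\end{align*}
By \eqref{Lj}, both tend to zero if $\delta$ is small enough.
\end{proof}

Let $\mathcal V$ be the class of real functions in $C^\infty(\overline\D)$ that vanish on $\T$, extended by zero to $\C$. For $V\in\mathcal V$, the distribution $\Delta V$ is a measure with bounded density with respect to $A|_\D+m$, and it annihilates the harmonic polynomials.

\begin{proposition}\label{channel}
Let $V\in\mathcal V$, $a\in\D$, $\zeta\in\T$ and $\delta>0$. There exist $V'\in\mathcal V$, a Borel function $\psi:\overline\D\to[0,1]$, a bounded function $\beta$ on $\D$, a measure $\sigma$ on $\D$ whose density is bounded above and away from zero, a real harmonic polynomial $u$ and a point $a'\in\D$ such that:
\begin{itemize}
\item[(i)] $\Delta V'=\psi\,\Delta V+\beta A$, with $\|\beta\|_\sigma\le\delta$ and $[\sigma]_s\le\delta$;
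\item[(ii)] the set $\{\psi<1\}$ lies within distance $\delta$ of the segment $[a,\zeta]$, and its $(A+m)$-measure is at most $\delta$;
\item[(iii)] $|u|\le\delta$ on $\{\psi>0\}$, $\int|u|^t\,d\sigma\le\delta$, $|u(a')|\ge1$ and $|a'-a|\le\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
We may take $\zeta=1$. We choose, in this order, a small number $r$ and large numbers $n$, $\Lambda$ and $R$.

\textit{Step 1: clearing a neighborhood of $1$.} Let $\psi_*=1-\chi(|z-1|/r)$ and $V_*=\psi_*V$. Since $V$ is Lipschitz and $V(1)=0$, we have $\Delta V_*=\psi_*\Delta V+\beta_*A$. Here $|\beta_*|\le C/r$, and $\beta_*$ vanishes off $E_*=\D\cap\{r\le|z-1|\le2r\}$. Let $\sigma_*=r^{(s+t)/2-2}A|_{E_*}$. Then $[\sigma_*]_s\le Cr^{(t-s)/2}$ and $\|\beta_*\|_{\sigma_*}\le Cr^{(1-\theta)/2}$. We fix $r$ so that both are small.

\textit{Step 2: opening the channel.} Put $w=(1-a)/(1-z)=e^{x+iy}$, and use $(x,y)$ as coordinates. For small $c>0$, the half-strip $\{x\ge-2c,\ |y|\le c\}$ lies in $\D$ and within $\delta$ of $[a,1]$. On it $V_*$ is smooth, and $V_*=0$ for $x\ge X$, say. Choose $f\in C_c^\infty(\mathbb R)$, vanishing for $x\ge X$, such that $\Re f=V_*(x,0)$ and $\Im f'=-\partial_yV_*(x,0)$ for $x\ge-2c$. Define the entire function
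\[
F_0(x+iy)=\frac n{\sqrt\pi}\int f(\tau)e^{-n^2(x+iy-\tau)^2}\,d\tau ,
\]
and let $\Sigma_n=\{x\ge-2c,\ |y|\le4/n\}$. The area of $\Sigma_n$ in the $z$-plane is $O(1/n)$.

On $\Sigma_n$ the function $F_0''$ is bounded uniformly in $n$. On the real axis, $F_0-f$ and $F_0'-f'$ are $O(n^{-2})$. So by Taylor's formula, $D=\Re F_0-V_*$ satisfies $|D|\le Cn^{-2}$, $|\nabla D|\le Cn^{-1}$ and $|\Delta D|\le C$ on $\Sigma_n$. For $x\ge X+1$, the function $D$ and each of its derivatives are $O(e^{-n^2(x-X)^2/2})$. Put
\[
V_1=V_*+\chi(-x/c)\,\chi(n|y|/2)\,D .
\]
In the $z$-plane, $|\Delta(V_1-V_*)|\le C$, with $C$ independent of $n$.

The variable $W=w^n$ maps the sector $\Pi=\{|y|<\pi/(2n)\}$ onto the right half-plane. On $\Pi\cap\{\Re W\ge1\}$ we have $V_1=\Re F_0$. As a function of $W$, $F_0$ and its derivatives decay faster than any power on $\{\Re W\ge1/2\}$. By the Paley--Wiener theorem,
\[
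F_0=\int_0^\infty\gamma_0(\omega)e^{-\omega W}\,d\omega,
\]
where $\gamma_0e^{-\omega/2}$, extended by zero, is a Schwartz function on $\mathbb R$. Replace $\gamma_0$ by a function in $C_c^\infty((0,\infty))$, and call the resulting integral $F$. We can make $F-F_0$ as small as we wish in the Schwartz seminorms of the strip $1\le\Re W\le2$. Put
\[
\Omega=\Pi\cap\{\Re W>2\},\qquad V_2=V_1+(1-\chi(\Re W))\Re(F-F_0),
\]
where the last term is taken to be zero outside $\Pi$. Then $V_2=\Re F$ in $\Omega$. Since $dW/dz$ grows like a power of $|W|$, we can arrange that $|\Delta(V_2-V_1)|\le1$.

\textit{Step 3: closing the channel.} Let $\Psi=\Lambda W$. For large $\Lambda$, the function $H=\Re F$ has the form required in Lemma~\ref{rows}, for some $\epsilon$. With $Z$, $T$, $q$ and $Y$ from that lemma, put
\[
V'=\chi(|\Psi|/T)\big(V_2+(1-\chi(\Re W))Z\big),
\]
where the term with $Z$ is again zero outside $\Pi$. For large $R$, the difference $V'-V_*$ is smooth and has compact support in $\D$, and $V'=Y$ in $\Omega$. Therefore
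\[
\Delta V'=1_{\C\setminus\Omega}\,\Delta V_*+(\beta_0+\beta_1)A .
\]
Here $\beta_1=1_\Omega\Delta Y$, and $\beta_0$ vanishes off $E_0=(\Sigma_n\setminus\Omega)\cap\{|\Psi|\le2T\}$. The function $V_2$ vanishes to infinite order at $z=1$. Together with Lemma~\ref{rows}(a), this gives $|\beta_0|\le C$ for large $R$, with $C$ independent of $n$ and $\Lambda$.

Let $\sigma_0=n^{1-s}A|_{E_0}$. Since $A(E_0)\le C/n$, we have $[\sigma_0]_s\le Cn^{-s/2}$ and $\|\beta_0\|_{\sigma_0}\le Cn^{\theta-1}$. Both are small if $n$ is large.

Let $\sigma_1$ be the measure of Lemma~\ref{rows}, restricted to $\{\xi>2\Lambda\}$ and transferred to $\Omega$. The measure $\Delta Y\,dA$ is conformally invariant, so $\|\beta_1\|_{\sigma_1}\to0$ as $R\to\infty$. On $\Omega\cap\{|\Psi|\le4T\}$, the map $z\mapsto\Psi$ is Lipschitz with constant $O(T^2)$. So Lemma~\ref{rows}(b) gives $[\sigma_1]_s\to0$. Now (i) and (ii) hold with
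\[
\psi=1_{\C\setminus\Omega}\,\psi_*,\qquad\beta=1_{\C\setminus\Omega}\,\beta_*+\beta_0+\beta_1,\qquad\sigma=\sigma_*|_{\C\setminus\Omega}+\sigma_0+\sigma_1 .
\]

\textit{Step 4: the polynomial.} There is an entire function $\mathcal E$ such that $\mathcal E(w)-e^{w^n}$ is bounded for $|\arg w|\le\pi/(2n)$, and $\mathcal E$ is bounded in the rest of the plane. One may take $1/n$ times the Mittag-Leffler function $E_{1/n}$; see \cite[\S18.1]{E}. The function
\[
p=e^{-4\Lambda}\Big(\mathcal E(\Lambda^{1/n}w)+\sum_{k\ge2}d_k\,\mathcal E\big((k\Lambda)^{1/n}w\big)\Big)
\]
is analytic for $z\ne1$. Since $d_k\to0$, for large $R$ we have
\[
|p-e^{-4\Lambda}q(\Psi)|\le C_ne^{-4\Lambda}\ \text{ in }\Omega,\qquad|p|\le C_ne^{-2\Lambda}\ \text{ off }\Omega .
\]
Let $a'\in\Omega$ be the point where $\Psi=4\Lambda+i\pi/2$. If $n$ is large, then $a'$ is close to $a$, uniformly in $\Lambda\geq1$. If $\Lambda$ and then $R$ are large, $\Im p(a')$ is close to $1$. By these estimates and Lemma~\ref{rows}(b), the function $2\Im p$ satisfies (iii) with room to spare.

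The point $a'$, the set $\{\psi>0\}$ and the support of $\sigma$ all lie in $\overline\D\setminus B(1,r')$ for some $r'>0$. This compact set has connected complement, so Runge's theorem lets us replace $2\Im p$ by a harmonic polynomial $u$. Finally, we add a sufficiently small multiple of $A|_\D$ to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
For (a), let $V_0\in C_c^\infty(\D)$ be real and nonzero, let $\sigma_0=A|_\D$, let $\{a_k\}$ be dense in $\D$, and let $\zeta_k=1$. For (b), let $V_0=1-|z|^2$ on $\D$, let $\sigma_0=A|_\D+m$, let $\{a_k\}$ enumerate the points $(1-2^{-j})e^{2\pi il/2^j}$ with $j\ge1$, and let $\zeta_k=a_k/|a_k|$.

Apply Proposition~\ref{channel} successively to $V_{k-1}$, $a_k$, $\zeta_k$ and $\delta_k$. This gives $V_k$, $\psi_k$, $\beta_k$, $\sigma_k$, $u_k$ and $a_k'$. We take $\delta_k\le2^{-k-1}(1-|a_k|)$, and smaller still in terms of the earlier data, as specified below. Put $\tau_0=\Delta V_0$ and $\tau_k=\beta_kA$ for $k\geq1$. Define
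\[
G_k=\bigcap_{j>k}\{\psi_j>0\},\qquad\mu=\sum_{k\ge0}\sigma_k|_{G_k},\qquad\nu=\sum_{k\ge0}\Big(\prod_{j>k}\psi_j\Big)\tau_k .
\]
Then $[\mu_\D]_s<\infty$. By (i) and dominated convergence, $\Delta V_k\to\nu$ in total variation. So $\nu$ annihilates the harmonic polynomials. By (i) and (ii), the total variation of $\Delta V_k-\Delta V_{k-1}$ is at most $\delta_k$ times a constant depending on $V_{k-1}$. So we can arrange that $\nu\ne0$. Moreover,
\[
\int|f|\,d|\nu|\le\Big(C+\sum_k\delta_k\Big)\|f\|_{L^t(\mu)}
\]
for every Borel function $f$. Thus $\nu=g\mu$ with $0\neq g\in L^{t'}(\mu)$, and $h^t(\mu)\ne L^t(\mu)$.

The part of $\mu$ that comes from $\sigma_0,\dots,\sigma_{k-1}$ is carried by $\{\psi_k>0\}$. So by (iii),
\[
\int|u_k|^t\,d\mu\le\delta_k^t\,\mu(\overline\D)+\delta_k+\sup_{\D}|u_k|^t\sum_{j>k}\delta_j .
\]
If the $\delta_k$ decrease fast enough, then
\begin{equation}\label{hot}
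\|u_k\|_{L^t(\mu)}\le4^{-k}\qquad\text{and}\qquad|u_k(a_k')|\ge1 .
\end{equation}
The powers of $z$ show that evaluation is unbounded at every point outside $\overline\D$. Hence $\abpe(h^t(\mu))\subseteq\D$.

In case (a), every point of $\D$ is a limit point of $\{a_k'\}$. So \eqref{hot} shows that $\abpe(h^t(\mu))=\emptyset$.

In case (b), it follows from (ii) that each compact subset of $\D$ lies in $G_k$ for some $k$. On that set $\mu$ dominates a positive multiple of area. So $\abpe(h^t(\mu))=\D$. On $\T$ we have $\mu=m|_{G_0}$, which is nonzero by (ii), and $g=4\pi\prod_j\psi_j$. This is positive $\mu$-almost everywhere on $\T$, by (ii) and the Borel--Cantelli lemma.

Suppose that $1_E\in h^t(\mu)$. The corresponding harmonic function takes only the values $0$ and $1$, so it is constant. After passing to the complement of $E$ if necessary, we have $\mu(E\cap\D)=0$. Then $\int_{E\cap\T}g\,d\mu=0$, and so $\mu(E)=0$. Thus $h^t(\mu)$ is irreducible.

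Let $\ell_k$ be evaluation at $a_k'$. By \eqref{hot}, $\|\ell_k\|\ge4^k$. Take unit vectors $e_k\in h^t(\mu)$ with $|\ell_k(e_k)|\ge\frac34\|\ell_k\|$. Choose signs inductively so that $|\ell_k(\sum_{j\le k}\pm3^{-j}e_j)|\ge3^{-k}|\ell_k(e_k)|$. Then $f=\sum_j\pm3^{-j}e_j$ satisfies $|\hat f(a_k')|\ge\frac14(4/3)^k$. Every point of $\T$ is the nontangential limit of a subsequence of $\{a_k'\}$, and the proof is complete.
\end{proof}

\begin{remark}
These results also say something about analytic polynomials. Thomson, and later Akeroyd and Saleeby \cite{AS}, found measures for which $\abpe(P^t(\mu))$ varies with $t$. By Theorem~\ref{structure}(a), this cannot happen for $1\le t<2$ if $\mu$ has bounded density. On the other hand, let $t>2$ and take the measure of Theorem~\ref{failure}(a) with $s=2$. It has bounded density, and $P^t(\mu)\ne L^t(\mu)$. Yet $P^r(\mu)=L^r(\mu)$ for $1\le r<2$, by Theorem~\ref{structure}(c).
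\end{remark}

Both methods break down at $t=s$. The Cauchy transform in Lemma~\ref{cauchy} need no longer be continuous, and the orders $m_j$ in Lemma~\ref{rows} can no longer be lowered. The most interesting case is that of Hilbert space.

\begin{question}
Suppose that $\mu$ has bounded density and $h^2(\mu)\ne L^2(\mu)$. Is $\abpe(h^2(\mu))$ nonempty?
\end{question}

In Theorem~\ref{failure}(a), the points at which evaluation is bounded form a set of the first category. We do not know whether that set can be made empty.

\begin{question}
Is there a measure $\mu$ with $h^t(\mu)\ne L^t(\mu)$ for which evaluation of harmonic polynomials is unbounded at every point of the plane?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACY} J. R. Akeroyd, J. B. Conway and L. Yang, \textit{On nontangential limits and shift invariant subspaces}, arXiv:1809.10182.

\bibitem{AS} J. Akeroyd and E. G. Saleeby, \textit{A class of $P^t(d\mu)$ spaces whose point evaluations vary with $t$}, Proc. Amer. Math. Soc. \textbf{127} (1999), 537--542.

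\bibitem{ARS} A. Aleman, S. Richter and C. Sundberg, \textit{Nontangential limits in $\mathcal P^t(\mu)$-spaces and the index of invariant subspaces}, Ann. of Math. (2) \textbf{169} (2009), 449--490.

\bibitem{Ba} T. Bagby, \textit{Approximation in the mean by solutions of elliptic equations}, Trans. Amer. Math. Soc. \textbf{281} (1984), 761--784.

\bibitem{BF} A. Bonilla and J. C. Fari\~na, \textit{Aproximaci\'on en norma $L^p$ sobre subconjuntos cerrados del plano complejo}, Margarita Mathematica, Universidad de La Rioja, Logro\~no, 2001.

\bibitem{Br} J. E. Brennan, \textit{Thomson's theorem on mean square polynomial approximation}, St. Petersburg Math. J. \textbf{17} (2006), 217--238.

\bibitem{E} A. Erd\'elyi et al., \textit{Higher Transcendental Functions}, Vol. III, McGraw-Hill, New York, 1955.

\bibitem{FP} C. Fernstr\"om and J. C. Polking, \textit{Bounded point evaluations and approximation in $L^p$ by solutions of elliptic partial differential equations}, J. Funct. Anal. \textbf{28} (1978), 1--20.

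\bibitem{H} L. I. Hedberg, \textit{Approximation in the mean by solutions of elliptic equations}, Duke Math. J. \textbf{40} (1973), 9--16.

\bibitem{LM} A. Logunov and E. Malinnikova, \textit{Quantitative propagation of smallness for solutions of elliptic equations}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem{M} N. G. Makarov, \textit{On the distortion of boundary sets under conformal mappings}, Proc. London Math. Soc. (3) \textbf{51} (1985), 369--384.

\bibitem{P} M. Putinar, \textit{Approximation in the mean and bounded point evaluations on reduced Stein curves}, arXiv:2612.10102.

\bibitem{Q} Z. Qiu, \textit{The structure of the closure of the rational functions in $L^q(\mu)$}, arXiv:1307.0654.

\bibitem{T} J. E. Thomson, \textit{Approximation in the mean by polynomials}, Ann. of Math. (2) \textbf{133} (1991), 477--507.

\bibitem{W} J. Wolff, \textit{Sur les s\'eries $\sum A_k/(z-\alpha_k)$}, C. R. Acad. Sci. Paris \textbf{173} (1921), 1327--1328.

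\end{thebibliography}

\end{document}
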